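\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\op}{\overline{\partial}_t}
\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\gt}{\widetilde g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rict}{\widetilde{\mathrm{Ric}}}
\newcommand{\Kb}{\overline K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a closure result]{A short proof of a closure result for globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the closure theorem of Catino and Roncoroni for globally hyperbolic spacetimes, with the same assumptions and the same diameter bound. The main observation is that the spatial metric, multiplied by the square of the lapse, has positive Ricci curvature. In particular, Perelman's work is not needed.
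\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 83C05}

\section{Introduction}

Can one tell whether space is compact, and which manifold it is, from the matter content and the expansion of the universe at a single instant? In the homogeneous and isotropic models the Friedmann equations give a criterion: if the Hubble parameter is nonzero, the deceleration parameter exceeds $1/2$ and the pressure is at most the cosmological constant, then space has constant positive curvature. For more general models, closure criteria were obtained by Galloway \cite{gal} and by Galloway, Khuri and Woolgar \cite{gkw}. Catino and Roncoroni \cite{cr} then extended the criterion above to all globally hyperbolic spacetimes with complete slices. They deduce it from a general theorem of Bonnet--Myers type and from Perelman's solution of the elliptization conjecture \cite{per}.

In this paper we prove their closure theorem without either result. The proof consists of the elementary Lemmas \ref{l-ric} and \ref{l-ode} and of Section \ref{s-gr}. The two lemmas also give a quick proof of the Bonnet--Myers type theorem, which we include. Throughout, manifolds are smooth, connected and without boundary, and $\Delta=\mathrm{tr}\,\nabla^2$.

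\subsection{A diameter bound of Bonnet--Myers type}
By the Bonnet--Myers theorem, a complete $n$-manifold with $\Ric\geq(n-1)\lambda g$, $\lambda>0$, has diameter at most $\pi/\sqrt\lambda$. Qian \cite{qia} obtained a diameter bound when the Ricci tensor is corrected by a Hessian term, and Shen and Ye \cite{sy} when it is corrected by a Laplacian term (see also \cite{ax}). The following result, \cite[Theorem 1.1]{cr}, allows both corrections.

\begin{theorem}[Catino--Roncoroni]\label{t-bm}
Let $(M^n,g)$, $n\geq2$, be complete. Let $u>0$ and $V$ be smooth functions, $\mathcal Q$ a symmetric two-tensor, $\alpha,\beta,\gamma\in\RR$, $k\geq0$ and $\lambda>0$. Suppose that
\begin{gather}
\Ric\geq\alpha\frac{\nabla^2u}{u}+\beta\frac{du\otimes du}{u^2}+\mathcal Q,
\qquad
-\Delta u\geq Vu+\gamma\frac{|\nabla u|^2}{u},\label{h1}\\
\mathcal Q+kVg\geq(n-1)\lambda g,\qquad k(\gamma+1-\alpha)\geq0,\label{h2}\\
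D:=\alpha+\beta+k(\gamma+1)-(n-1)\frac{k^2}{4}>0.\notag
\end{gather}
Then $M$ is closed, $\pi_1(M)$ is finite and
\begin{equation}\label{d-bm}
\mathrm{diam}(M,g)\leq\pi\sqrt{\frac1\lambda\left(1+\frac{[2\alpha-k(n-3)]^2}{4(n-1)D}\right)}\,.
\end{equation}
If moreover $V\geq0$ and $\gamma\geq0$, then $V\equiv0$.
\end{theorem}

The arXiv version of \cite{cr} writes $k\in\RR$ in the statement and takes $k>0$ in the proof. Negative $k$ must be excluded: flat $\RR^n$ satisfies all the other assumptions with $u=\alpha=1$, $V=k=-1$, $\mathcal Q=0$, $\gamma=0$, $\beta=n$ and $\lambda=1/(n-1)$.

The proofs in \cite{sy,cr} apply the second variation formula to geodesics of $u^{2k}g$. We keep this metric, and we handle its possible incompleteness by a cutoff, an idea that \cite{cr} takes from Fischer-Colbrie \cite{fis}. In place of the second variation we use a Riccati inequality. For $\alpha=\beta=\gamma=0$ this was done by Hong and Wang \cite{hw}, and Lemma \ref{l-ric} is essentially their radial formula before any curvature assumption is inserted. They go on to integrate against a test function, and to prove that $u^{2k}g$ is complete by taking a limit of geodesics. Neither step is needed here.

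\subsection{The closure theorem in General Relativity}
We consider a globally hyperbolic spacetime, written as
$$
(X^4,\overline g)=\big(I\times M^3,\,-N^2dt^2+g\big),
$$
where the lapse $N>0$ and the Riemannian metric $g$ on $M$ depend on $t\in I$. It satisfies the Einstein equation
\begin{equation}\label{ein}
\overline{\Ric}-\tfrac12\overline{\mathrm R}\,\overline g=\T,\qquad \T:=T-\Lambda\overline g,
\end{equation}
with stress-energy tensor $T$ and cosmological constant $\Lambda$. The leaf $M_t=\{t\}\times M$ has unit normal $\nu=\op:=N^{-1}\partial_t$, second fundamental form $h=-\frac12\op g$ and mean curvature $H=\mathrm{tr}_g\,h$. As in \cite{cr}, $T$ is assumed to be diagonal in an orthonormal frame containing $\nu$. Its eigenvalues $p_1,p_2,p_3$ along the leaf are the principal pressures. For a fixed $v\in T_xM$, we regard $|v|=\sqrt{g(v,v)}$ as a function of $t$.

\begin{definition}[\cite{cr}]
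The \emph{deceleration parameter} $q(t)$ is the supremum of the numbers $q$ such that, at time $t$,
\begin{equation}\label{dec}
|v|\,\op\op|v|\leq-q\,\big(\op|v|\big)^2\qquad\text{for all nonzero }v\in TM.
\end{equation}
The \emph{Hubble parameter} and the \emph{pressure parameter} are
$$
\mathcal H(t):=\inf_{M_t}|H|,\qquad\mathcal P(t):=\max_{i=1,2,3}\,\sup_{M_t}p_i\,.
$$
\end{definition}

The main result, \cite[Theorem 1.5]{cr}, reads as follows.

\begin{theorem}[Catino--Roncoroni]\label{t-main}
Suppose that, at some time $t_0\in I$, the metric $g$ is complete and
$$
a)\ \ q:=q(t_0)>\tfrac12,\qquad b)\ \ \mathcal P(t_0)\leq\Lambda,\qquad c)\ \ \mathcal H(t_0)>0.
$$
Then $M^3$ is compact, it is diffeomorphic to a quotient of $\mathbb S^3$ by a finite group of isometries acting freely, and
\begin{equation}\label{d-main}
\mathrm{diam}\big(M^3,g|_{t_0}\big)\leq\frac{\pi}{\mathcal H(t_0)}\sqrt{\frac{8(10q+4)}{3(2q-1)(2q+1)}}\,.
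\end{equation}
\end{theorem}

We derive all three conclusions from one pointwise inequality for the Ricci tensor of the metric $\gt=N^2g$ on $M_{t_0}$:
\begin{equation}\label{key}
\Rict\geq B\,g+2\,d\log N\otimes d\log N,\qquad B:=\frac{4q^2-1}{10q+4}\,\mathcal H(t_0)^2>0.
\end{equation}
This simplifies each part of the argument in \cite{cr}.
\begin{itemize}
\item To prove \eqref{key} we add two diagonal components of \eqref{ein}, in an arbitrary orthonormal frame of the leaf, and complete a square. We do not need the evolution equation of $H$, the traceless part of $h$, or a passage between eigenframes of $h$ and of $T$.
\item No second derivative of $N$ is left on the right of \eqref{key}. Hence \eqref{d-main} follows from the Riccati inequality by completing one more square, without Theorem \ref{t-bm}.
\item Since $\Rict>0$, the topology is given by Hamilton's 1982 theorem \cite{ham}. The argument in \cite{cr} yields only that $\pi_1(M)$ is finite, and so it relies on the elliptization theorem, including the Poincar\'e conjecture.
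\end{itemize}
Apart from textbook facts, Hamilton's theorem is the only result that we quote. Remark \ref{r-ham} shows that an input of this kind cannot be avoided.

The metric $N^2g$ is classical for static vacuum spacetimes, where its Ricci tensor equals $2\,d\log N\otimes d\log N$ (see e.g.\ \cite{rei}). Reaching Hamilton's theorem through a conformal change is also a known strategy (see e.g.\ \cite{cd}). We have not found inequality \eqref{key} in the literature.

\section{A diameter bound of Bonnet--Myers type: two lemmas and proof of Theorem \ref{t-bm}}

We use two standard facts. First, the Ricci tensor of $\gt=e^{2\varphi}g$ is
\begin{equation}\label{conf}
\Rict=\Ric-(n-2)\big(\nabla^2\varphi-d\varphi\otimes d\varphi\big)-\big(\Delta\varphi+(n-2)|\nabla\varphi|^2\big)g,
\end{equation}
see \cite[Theorem 1.159]{bes}. Second, on a complete manifold the distance $r$ from a point $x$ is smooth near the interior points of any minimizing geodesic starting at $x$, and there $m=\Delta r$ satisfies
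\begin{equation}\label{boch}
\partial_rm\leq-\frac{m^2}{n-1}-\Ric(\partial_r,\partial_r),
\end{equation}
see \cite[Chapters 5 and 7]{pet}. Below, a prime denotes the derivative along a curve with respect to $g$-arc length.

\begin{lemma}\label{l-ric}
Let $(M^n,g)$, $n\geq2$, be complete, let $\gt=e^{2\varphi}g$ with $\varphi\in C^\infty(M)$, and let $\ell=d_g(x,y)$ for two distinct points $x,y\in M$. Then there are a $\gt$-geodesic $\sigma:(0,\ell)\to M$, reparametrized by $g$-arc length, and a smooth function $w:(0,\ell)\to\RR$ such that
\begin{equation}\label{ric}
w'\leq\varphi'w-\frac{w^2}{n-1}-\Rict(\sigma',\sigma').
\end{equation}
\end{lemma}

\begin{proof}
The open $g$-ball $U$ of center $x$ and radius $\ell$ is relatively compact. Multiplying $\varphi$ by a cutoff function, we get a metric $\widehat g$ equal to $\gt$ on $U$ and to $g$ outside a compact set. It is complete, so there is a $\widehat g$-minimizing geodesic $\sigma$ from $x$ to $y$. Parametrize $\sigma$ by $g$-arc length. Its $g$-length is at least $\ell$, and $\sigma(s)\in U$ for $s<\ell$. Thus \eqref{boch}, for the metric $\widehat g$, holds along $\sigma|_{(0,\ell)}$ with Ricci tensor $\Rict$. Since $\sigma'=e^\varphi\partial_r$ there, the function $w:=e^\varphi m$ satisfies $w'=\varphi'w+e^{2\varphi}\partial_rm$, and \eqref{ric} follows.
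\end{proof}

\begin{lemma}\label{l-ode}
If $A,B>0$ and $z'\leq-B-z^2/A$ on $(0,\ell)$, then $\ell\leq\pi\sqrt{A/B}$.
\end{lemma}

\begin{proof}
The function $\arctan\big(z/\sqrt{AB}\big)$ takes values in $(-\frac\pi2,\frac\pi2)$, and its derivative is at most $-\sqrt{B/A}$.
\end{proof}

The rest of this section is not used in the proof of Theorem \ref{t-main}.

\begin{proof}[Proof of Theorem \ref{t-bm}]
Put $f=\log u$, so that \eqref{h1} becomes
$$
\Ric\geq\alpha\nabla^2f+(\alpha+\beta)\,df\otimes df+\mathcal Q,\qquad-\Delta f\geq V+(\gamma+1)|\nabla f|^2.
$$
Apply Lemma \ref{l-ric} to any two distinct points with $\varphi=kf$, and set $P:=|\nabla f|^2-(f')^2\geq0$ along $\sigma$. In terms of $g$, the $\gt$-geodesic equation is $\nabla_{\sigma'}\sigma'=k(\nabla f-f'\sigma')$, so $\nabla^2f(\sigma',\sigma')=f''-kP$. Let $a:=\alpha-(n-2)k$. From \eqref{conf}, \eqref{h2} and $k\geq0$ we get
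\begin{align*}
\Rict(\sigma',\sigma')&=\Ric(\sigma',\sigma')-k\Delta f-(n-2)kf''\\
&\geq(n-1)\lambda+af''+\big[\alpha+\beta+k(\gamma+1)\big](f')^2+k(\gamma+1-\alpha)P,
\end{align*}
and the last term is nonnegative. With $z:=w+af'$ and $\xi:=w-\frac{n-1}{2}kf'$, inequality \eqref{ric} therefore gives
$$
z'\leq-(n-1)\lambda-\Big(\frac{\xi^2}{n-1}+D(f')^2\Big).
$$
Now $z=\xi+cf'$ with $c:=\alpha-\frac{n-3}{2}k$. By the Cauchy--Schwarz inequality, the expression in large parentheses is at least $z^2/A$, where $A:=n-1+c^2/D$. Lemma \ref{l-ode} yields \eqref{d-bm}, so $M$ is compact. The assumptions lift to the universal cover, which is then compact too, so $\pi_1(M)$ is finite. If $V\geq0$ and $\gamma\geq0$, then $0=-\int_M\Delta u\geq\int_MVu$ forces $V\equiv0$.
\end{proof}

\section{Application to General Relativity: proof of Theorem \ref{t-main}}\label{s-gr}

In this section everything is evaluated at $t_0$, and $\Ric$, $\nabla$, $\Delta$ refer to $g$.

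\begin{lemma}\label{l-key}
Under assumptions $a)$, $b)$, $c)$, the metric $\gt=N^2g$ satisfies \eqref{key}.
\end{lemma}

\begin{proof}
Let $e_1$ be any $g$-unit vector. Complete it to an orthonormal basis $e_1,e_2,e_3$ of the tangent space of the leaf, and put $e_0=\nu$. Denote by $\Kb_{ij}$ the sectional curvature of $X$ on the plane of $e_i$ and $e_j$, and by $K_{ij}$ that of the leaf. The sign convention is the usual one, so that
$$
\overline{\Ric}(e_i,e_i)=\sum_{0\leq j\leq3,\ j\neq i}\Kb_{ij}\quad(i=1,2,3),\qquad\tfrac12\overline{\mathrm R}=\sum_{0\leq i<j\leq3}\Kb_{ij}.
$$
By $b)$, the tensor $\T$ is nonpositive on vectors tangent to the leaf. Hence \eqref{ein} gives
\begin{equation}\label{press}
0\leq-\T_{22}-\T_{33}=\Kb_{12}+\Kb_{13}+2\Kb_{01}+\Kb_{02}+\Kb_{03}.
\end{equation}
The Gauss and Ricci equations of the foliation (see \cite[Chapters 3 and 4]{gou}) state that, for distinct $i,j\in\{1,2,3\}$,
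\begin{equation}\label{gauss}
\Kb_{ij}=K_{ij}+h_{ii}h_{jj}-h_{ij}^2,\qquad
\Kb_{0i}=-(\op h)_{ii}-\sum_{l=1}^3h_{il}^2-\frac{\nabla^2_{ii}N}{N}.
\end{equation}

For a fixed vector $v$ we have $\op|v|=-h(v,v)/|v|$. By $c)$ this does not vanish for every $v$, so $q=q(t_0)$ is finite and itself satisfies \eqref{dec}. Differentiating once more and taking $v=e_i$, we find that \eqref{dec} reads $-(\op h)_{ii}-h_{ii}^2\leq-q\,h_{ii}^2$. Thus \eqref{gauss} implies
$$
\Kb_{ij}\leq K_{ij}+h_{ii}h_{jj},\qquad\Kb_{0i}\leq-q\,h_{ii}^2-\frac{\nabla^2_{ii}N}{N}.
$$
Insert these bounds in \eqref{press}, and write $a=h_{11}$, $b=h_{22}+h_{33}$. Since $h_{22}^2+h_{33}^2\geq b^2/2$ and $a+b=H$, we obtain
\begin{align*}
\Ric_{11}-\frac{\nabla^2_{11}N+\Delta N}{N}&\geq2q\,a^2-ab+\frac q2\,b^2\\
&=\frac{(4q^2-1)(a+b)^2+\big[(4q+1)a-(q+1)b\big]^2}{10q+4}\ \geq\ B.
\end{align*}
On the other hand, \eqref{conf} with $n=3$ and $\varphi=\log N$ is
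$$
\Rict=\Ric-\frac{\nabla^2N+(\Delta N)\,g}{N}+2\,d\log N\otimes d\log N.
$$
As $e_1$ was arbitrary, \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\ell>0$ be the $g$-distance between two points of $M$, and apply Lemma \ref{l-ric} with $n=3$ and $\varphi=\log N$. By \eqref{key},
$$
w'\leq\varphi'w-\frac{w^2}{2}-B-2(\varphi')^2=-B-\frac38\,w^2-2\Big(\varphi'-\frac w4\Big)^2.
$$
Lemma \ref{l-ode} with $A=8/3$ gives $\ell\leq\pi\sqrt{8/(3B)}$, which is \eqref{d-main}. Since $g$ is complete, $M$ is compact.

Hamilton's theorem \cite{ham} states that a closed three-manifold with a metric of positive Ricci curvature also carries a metric of constant positive sectional curvature. By \eqref{key} it applies to $(M,N^2g)$. Hence $M$ is diffeomorphic to a quotient of $\mathbb S^3$ by a finite group of isometries acting freely.
\end{proof}

\begin{remark}\label{r-ham}
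Every closed $(M^3,g_0)$ of positive sectional curvature occurs as a leaf in Theorem \ref{t-main}. Indeed, take $\overline g=-dt^2+(1+2\varepsilon t)g_0$ near $t_0=0$ and define $T$ by \eqref{ein}. Then $q(0)=1$, $\mathcal H(0)=3\varepsilon$ and $\T(\nu,e_i)=0$. Moreover \eqref{gauss} gives $\T_{33}=\varepsilon^2-K_{12}$ in every orthonormal frame of the leaf, so $b)$ holds for small $\varepsilon>0$. Therefore any proof of Theorem \ref{t-main} must include, or quote, the classification of closed three-manifolds of positive sectional curvature, which was first obtained in \cite{ham}.
\end{remark}

\end{document}
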